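\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bA}{{\bf A}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bW}{{\bf W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf Scalar conservation laws with rough fluxes:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Lions, Perthame and Souganidis on the existence, uniqueness and stability of pathwise entropy solutions to scalar conservation laws driven by continuous paths. We add a small multiple of the $L^2$-energy to a regularized $L^1$-distance between two solutions taken at different times. The sum is nonincreasing in each time separately, because the corresponding test function is nondecreasing in the kinetic variable. No product of two solutions is differentiated. The argument also applies to piecewise constant paths, for which solutions are explicit, so the same inequality gives existence without any appeal to the classical theory.
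\end{abstract}

\noindent{\bf Key words.} Scalar conservation laws, rough fluxes, kinetic formulation, transport-collapse.

\noindent{\bf AMS Class. Numbers.} 35L65; 35R60; 60H15

\section{Introduction}

This note is about the initial value problem
\begin{equation}\label{scl}
\begin{cases}
du+\displaystyle\sum_{i=1}^N (A_i(u))_{x_i}\circ dW^i=0 & \text{in } \R^N\times(0,\infty),\\[2mm]
u=u^0 & \text{on } \R^N\times\{0\},
\end{cases}
\end{equation}
where the flux and the path satisfy
\begin{equation}\label{flux}
\bA=(A_1,\dots,A_N)\in C^2(\R;\R^N)
\end{equation}
and
\begin{equation}\label{path}
\bW=(W^1,\dots,W^N)\in C([0,\infty);\R^N),\qquad \bW(0)=0.
\end{equation}
For Brownian $\bW$ the symbol $\circ$ indicates the Stratonovich differential, but probability plays no role below.

Lions, Perthame and Souganidis \cite{LPS} gave a meaning to \eqref{scl} by testing its kinetic formulation \cite{LPT} with functions transported along the characteristics, in the spirit of \cite{LS}. Their main result, \cite[Theorem 3.2]{LPS}, states that the resulting pathwise entropy solutions exist, are unique, contract in $L^1$ and, for $BV$ data, are $1/2$-H\"older continuous with respect to the path in the uniform norm. More general equations were treated in \cite{LPS2,GS,Hof,DGHT}; see \cite{Sou} for a survey.

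The proofs known to us descend from Perthame's uniqueness argument \cite{Pe}, in which one computes the time evolution of a product of two regularized kinetic functions. In \cite{LPS} this requires regularizations in space, time and the kinetic variable, the values of the defect measures at $\xi=0$, and cancellations among the terms produced by an integration by parts. Existence is then deduced from the classical theory for smooth paths. The closest work to ours, and the shortest form of this computation that we know, is that of Gess, Perthame and Souganidis \cite[Section 2]{GPS}. They estimate the error of the transport-collapse scheme for smooth paths, and rely on \cite{LPS} to reach continuous ones.

Our proof avoids the product altogether. We freeze one solution and use it to build a test function for the other. The $\xi$-derivative of this test function is bounded below by $-\lambda$, with $\lambda$ proportional to the distance between the paths. After adding $\lambda\xi$, that is, after adding $\frac\lambda2\|u\|_2^2$ to the functional, the defect measure contributes with a sign and can be discarded. We then advance the two times alternately, in small steps. This is the whole comparison argument (Section \ref{sec:est}). It uses no regularity in time, so it also covers step paths. For these the transport-collapse scheme is an exact solution, and the comparison shows at once that the scheme converges and that its limit is continuous in time. Apart from standard measure theory, we use only the coarea formula and the translation estimate for $BV$ functions.

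Several ingredients are borrowed. The transported kernel is that of \cite{LPS}. Doubling the variables, time included, is due to Kru\v zkov \cite{Kr}, and optimizing the width of the kernel to Kuznetsov \cite{Ku}. Comparing a solution with a frozen state is the idea behind B\'enilan's integral solutions \cite{Be}. Test functions monotone in $\xi$ underlie the formulations of Panov and Brenier; see \cite{Br2,Per}. The transport-collapse operator and its entropy inequality go back to Brenier \cite{Br1} and Giga and Miyakawa \cite{GM}, and its kinetic form for rough paths is in \cite{GPS}. What we believe to be new is the separately monotone functional \eqref{E}, and its use for continuous and step paths alike.

Two inequalities in the statement of \cite[Theorem 3.2]{LPS}, which we quote from the arXiv version, need care. The constant in the stability estimate must depend on the total variation of the data, and we make this dependence explicit. The auxiliary bound on the $\xi$-derivative of the defect measure is false as printed, and we prove a corrected one. All the other assertions are proved as stated.

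Section \ref{sec:kf} sets up the kinetic formulation and the a priori bounds. The main theorem is stated in Section \ref{sec:sol} and proved in Sections \ref{sec:est} and \ref{sec:proof}. Section \ref{sec:ex} contains the examples that make the two corrections necessary.

\section{The kinetic formulation along characteristics}\label{sec:kf}

We write $u(t)=u(\cdot,t)$, $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $|v|_{BV}=|Dv|(\R^N)$, and $\la f,g\ra=\int fg\,dx\,d\xi$. Set $\ba=\bA'$ and, for $w\in\R^N$, $\ba(\xi)w=(a_1(\xi)w_1,\dots,a_N(\xi)w_N)$. The norms $\|\ba\|$ and $\|\ba'\|$ are suprema over $[-M,M]$, where $M$ is the largest $L^\infty$-norm of the initial data under consideration.

Let
\[
\chi(p,\xi)={\bf 1}_{\{\xi<p\}}-{\bf 1}_{\{\xi<0\}}\quad\text{and}\quad \chi_v(x,\xi)=\chi(v(x),\xi).
\]
Then
\begin{equation}\label{chi1}
\int\chi(p,\xi)S'(\xi)\,d\xi=S(p)-S(0),\qquad \int|\chi(p,\xi)-\chi(q,\xi)|\,d\xi=|p-q|,
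\end{equation}
and, as one checks separately for $\xi>0$ and $\xi<0$,
\begin{equation}\label{chi2}
|\chi(p,\xi)-\chi(q,\xi)|=|\chi(q,\xi)|+\chi(p,\xi)\sgn(\xi-q)\quad\text{for a.e. }\xi .
\end{equation}
Transport along the characteristics is denoted by
\[
\varphi^w(x,\xi)=\varphi(x-\ba(\xi)w,\xi).
\]
It preserves integrals, and $(\varphi^w)^{w'}=\varphi^{w+w'}$. By $\partial_\xi\varphi^w$ we always mean the derivative of the transported function.

For a smooth path the kinetic formulation of \eqref{scl} is $\chi_t+(\ba(\xi)\dot\bW)\cdot D_x\chi=m_\xi$, with $\chi=\chi_{u(t)}$ and $m\ge0$. Testing with $\varphi^{\bW(t)}$ removes $\dot\bW$ and leads to the following notion, in which the path may have jumps.

\begin{definition}\label{def:kin}
Let $\bW:[0,\infty)\to\R^N$ be Borel and locally bounded, with $\bW(0)=0$. A map $u:[0,\infty)\to (L^1\cap L^\infty)(\R^N)$ is a kinetic solution driven by $\bW$, with datum $u^0=u(0)$, if there is a measure $m\geq0$ on $\R^{N+1}\times(0,\infty)$, finite on bounded time intervals, such that, for all $0\le s\le t$ and $\varphi\in C^1_c(\R^{N+1})$,
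\begin{equation}\label{K}
\la\chi_{u(t)},\varphi^{\bW(t)}\ra-\la\chi_{u(s)},\varphi^{\bW(s)}\ra=-\int_{s<r\le t}\partial_\xi\varphi^{\bW(r)}\,dm(x,\xi,r).
\end{equation}
\end{definition}

Let $\mathcal T$ be the class of $C^1$ functions that are bounded, together with their first derivatives, on every strip $\R^N\times[-R,R]$. The usual bounds follow directly from the definition.

\begin{proposition}\label{prop:bounds}
Assume \eqref{flux} and let $u$ be a kinetic solution. Then $m$ is concentrated on $\{|\xi|\le\|u^0\|_\infty\}$ and \eqref{K} holds for all $\varphi\in\mathcal T$. Moreover, for $p\in[1,\infty]$, $t\geq0$ and $\eta\in C_c(\R)$,
\begin{equation}\label{bounds}
\|u(t)\|_p\le\|u^0\|_p,\qquad \int dm\le\tfrac12\|u^0\|_2^2,\qquad \int|\eta(\xi)|\,dm\le\|u^0\|_1\|\eta\|_{L^1(\R)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Using the cutoff $\kappa(|x|/R)$ and dominated convergence, we extend \eqref{K} to those $\varphi\in\mathcal T$ that vanish for large $|\xi|$.

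Let $S\in C^2(\R)$, with $S(0)=0$ and $S''$ bounded. The functions $\kappa(\xi/R)S'(\xi)$ have derivatives bounded uniformly in $R\ge1$. Inserting them in \eqref{K} and letting $R\to\infty$ gives
\begin{equation}\label{S}
\int S(u(t))\,dx+\int_{0<r\le t}S''(\xi)\,dm=\int S(u^0)\,dx .
\end{equation}
Take $S=0$ on $[-M,M]$ and $S''>0$ elsewhere, with $M=\|u^0\|_\infty$. It follows that $|u(t)|\le M$ and that $m$ is concentrated on $\{|\xi|\le M\}$. Thus large values of $\xi$ play no role: \eqref{K} holds on $\mathcal T$, and \eqref{S} holds without the bound on $S''$.

The three estimates follow from \eqref{S} with, respectively, $S=(\xi^2+\sigma^2)^{p/2}-\sigma^p$ and $\sigma\to0$; $S=\xi^2/2$; and $S''=|\eta|$ with $S'(0)=0$, for which $0\le S(\xi)\le\|\eta\|_{L^1}|\xi|$.
\end{proof}

\section{Pathwise entropy solutions}\label{sec:sol}

We recall the definition of \cite{LPS}, in the class of functions in which well-posedness is asserted there.

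\begin{definition}\label{def:sol}
Assume \eqref{flux} and \eqref{path}. A function $u\in C([0,\infty);L^1(\R^N))$, bounded on $\R^N\times(0,T)$ for every $T$, is a pathwise entropy solution of \eqref{scl} if $u(0)=u^0$ and there is a finite measure $m\ge0$ on $\R^{N+1}\times(0,\infty)$ with the following property. For every $y\in\R^N$ and every nonnegative $\rho^0\in C_c^\infty(\R^N)$ of integral one, the kernel $\rho=\rho^0(y-x+\ba(\xi)\bW(t))$ satisfies
\[
\frac d{dt}\int\chi_{u(t)}\,\rho\,dx=\int\rho\,m_\xi\,dx\quad\text{in }\mathcal D'(\R\times(0,\infty)),
\]
the right side being defined by integration by parts in $\xi$.
\end{definition}

Tested with $\eta(\xi)\theta(t)$, where $\eta\in C_c^\infty(\R)$ and $\theta\in C_c^\infty((0,\infty))$, this equation reads
\begin{equation}\label{D}
\int_0^\infty\theta'(t)\,\la\chi_{u(t)},\varphi^{\bW(t)}\ra\,dt=\int\theta(r)\,\partial_\xi\varphi^{\bW(r)}\,dm
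\end{equation}
with $\varphi=\rho^0(y-x)\eta(\xi)$. By the density of sums of tensor products, it is equivalent to \eqref{D} for all such $\theta$ and all $\varphi\in C_c^1(\R^{N+1})$. Now \eqref{K} always implies \eqref{D}, by Fubini's theorem, and the converse holds when the bracket is continuous in $t$. Hence, under \eqref{path}, \emph{the pathwise entropy solutions are exactly the kinetic solutions in $C([0,\infty);L^1(\R^N))$.} Since $\varphi\mapsto\varphi^w$ is a bijection of $C^1_c$, adding a constant to the path changes nothing, so $\bW(0)=0$ is only a normalization.

We can now state the theorem.

\begin{theorem}\label{th:main}
Assume \eqref{flux} and \eqref{path}. For every $u^0\in(L^1\cap L^\infty)(\R^N)$, problem \eqref{scl} has a unique pathwise entropy solution, and the following hold for all $t\ge0$.

\smallskip
\noindent{\rm(i)} $\|u(t)\|_p\le\|u^0\|_p$ for $p\in[1,\infty]$, and $|u(t)|_{BV}\le|u^0|_{BV}$.

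\smallskip
\noindent{\rm(ii)} Any two solutions with the same path satisfy
\begin{equation}\label{cont}
\|u_1(t)-u_2(t)\|_1\le\|u_1^0-u_2^0\|_1 .
\end{equation}

\noindent{\rm(iii)} Let $u_1,u_2$ be solutions with paths $\bW_1,\bW_2$. Set $V=\min_i|u_i^0|_{BV}$ and $Q=\|u_1^0\|_2^2+\|u_2^0\|_2^2$. If $V<\infty$, then, with $C_N$ depending only on $N$,
\begin{equation}\label{stab}
\begin{split}
\|u_1(t)-u_2(t)\|_1\le{}&\|u_1^0-u_2^0\|_1+\|\ba\|\,V\,|(\bW_1-\bW_2)(t)|\\
&+C_N\Big(\|\ba'\|\,Q\,V\sup_{[0,t]}|\bW_1-\bW_2|\Big)^{1/2}.
\end{split}
\end{equation}

\noindent{\rm(iv)} The measure $m$ has mass at most $\frac12\|u^0\|_2^2$. It can be written as $m=m^\xi\,d\xi$, where the measures $m^\xi$ on $\R^N\times[0,\infty)$ depend weak-$*$ continuously on $\xi$ and have mass at most $\|u^0\|_1$ for every $\xi$. For $\psi\in C^1_c(\R^N\times[0,\infty))$,
\begin{equation}\label{lip}
\Big|\frac d{d\xi}\int\psi(x-\ba(\xi)\bW(r),r)\,dm^\xi(x,r)\Big|\le\|\psi(\cdot,0)\|_1+\|\psi_t\|_{L^1}+\|\ba'\|\,\big\||\bW|\,|D_x\psi|\big\|_{L^\infty}\|u^0\|_1 .
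\end{equation}
\end{theorem}

\section{Estimates for arbitrary paths}\label{sec:est}

Fix an even, nonnegative $\rho^0\in C_c^\infty(\R^N)$ of integral one, supported in the unit ball, and let $\rho_\e=\e^{-N}\rho^0(\cdot/\e)$ and $c=\|D\rho^0\|_1$. For $u,v\in L^1(\R^N)$ and $h\in\R^N$ define
\[
d_h(u,v)=\iiint\rho_\e(x-y-\ba(\xi)h)\,|\chi(u(x),\xi)-\chi(v(y),\xi)|\,dx\,dy\,d\xi=d_{-h}(v,u).
\]
This is a regularized $L^1$-distance. Indeed, substituting $y=x-z-\ba(\xi)h$ and using \eqref{chi1} and the triangle inequality, we obtain
\begin{equation}\label{d0}
\big|d_h(u,v)-\|u-v\|_1\big|\le\int\rho_\e(z)\iint|\chi_v(x-z-\ba(\xi)h,\xi)-\chi_v(x,\xi)|\,dx\,d\xi\,dz .
\end{equation}
For $h=0$ the right side is $\int\rho_\e(z)\|v(\cdot-z)-v\|_1\,dz$, which tends to $0$ with $\e$. If $v\in BV$ and $|v|\le M$, the inequality $\|f(\cdot-z)-f\|_1\le|z|\,|f|_{BV}$ and the coarea formula $\int|\chi_v(\cdot,\xi)|_{BV}\,d\xi=|v|_{BV}$ (see \cite[Chapter 3]{AFP}) give
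\begin{equation}\label{dBV}
\big|d_h(u,v)-\|u-v\|_1\big|\le(\e+\|\ba\|\,|h|)\,|v|_{BV}.
\end{equation}

Given $\e>0$ and $\delta\ge0$, we set
\[
\lambda=\|\ba'\|\,\delta\,\|D\rho_\e\|_1=c\,\|\ba'\|\,\delta/\e .
\]
Everything rests on the following monotonicity property.

\begin{proposition}\label{prop:mono}
Assume \eqref{flux}. Let $u$ be a kinetic solution driven by $\bW$, and let $v\in L^1(\R^N)$ and $w\in\R^N$. Then
\[
r\mapsto d_{\bW(r)-w}(u(r),v)+\tfrac\lambda2\|u(r)\|_2^2
\]
is nonincreasing on every interval on which $|\bW(r)-w|\le\delta$.
\end{proposition}

\begin{proof}
For $k>0$ the function
\[
\varphi(x,\xi)=\lambda\xi+\int\rho_\e(x-y+\ba(\xi)w)\tanh\big(k(\xi-v(y))\big)\,dy
\]
belongs to $\mathcal T$. With $h=\bW(r)-w$, we have
\[
\varphi^{\bW(r)}(x,\xi)=\lambda\xi+\int\rho_\e(x-y-\ba(\xi)h)\tanh\big(k(\xi-v(y))\big)\,dy .
\]
Since $\tanh$ is increasing and $|\tanh|\leq1$, for $|\xi|\le M$ and $|h|\leq\delta$,
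\[
\partial_\xi\varphi^{\bW(r)}\ge\lambda-\|\ba'\|\,|h|\,\|D\rho_\e\|_1\ge0 .
\]
By Proposition \ref{prop:bounds} and \eqref{K}, $\la\chi_{u(r)},\varphi^{\bW(r)}\ra$ is nonincreasing on the interval. As $k\to\infty$, dominated convergence, \eqref{chi1} and \eqref{chi2} show that this bracket tends to $\frac\lambda2\|u(r)\|_2^2+d_h(u(r),v)-\|v\|_1$.
\end{proof}

Next we let the two solutions move in turn.

\begin{theorem}\label{th:two}
Assume \eqref{flux}. Let $u_1,u_2$ be kinetic solutions driven by $\bW_1,\bW_2$, and set $Q=\|u_1^0\|_2^2+\|u_2^0\|_2^2$. Suppose that, for some $T,\tau>0$,
\begin{equation}\label{band}
|\bW_1(s)-\bW_2(t)|\le\delta\quad\text{on }B=\{(s,t)\in[0,T]^2:|s-t|\le\tau\}.
\end{equation}
Then, for all $(s,t)\in B$ and $\e>0$,
\begin{equation}\label{two1}
d_{\bW_1(s)-\bW_2(t)}(u_1(s),u_2(t))\le d_0(u_1^0,u_2^0)+\tfrac\lambda2Q .
\end{equation}
If, in addition, $|u_2^0|_{BV}\le V$ and $|u_2(t)|_{BV}\le V$, then, with $C_N=2\sqrt c$,
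\begin{equation}\label{two2}
\|u_1(s)-u_2(t)\|_1\le\|u_1^0-u_2^0\|_1+\|\ba\|\,V\,|\bW_1(s)-\bW_2(t)|+C_N(\|\ba'\|\,Q\,V\delta)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mono} and the symmetry $d_h(u,v)=d_{-h}(v,u)$, the function
\begin{equation}\label{E}
E(s,t)=d_{\bW_1(s)-\bW_2(t)}(u_1(s),u_2(t))+\tfrac\lambda2\big(\|u_1(s)\|_2^2+\|u_2(t)\|_2^2\big)
\end{equation}
is nonincreasing in each variable within $B$. Every point of $B$ can be reached from $(0,0)$ by finitely many rightward and upward segments contained in $B$. Hence $E(s,t)\le E(0,0)$, which gives \eqref{two1}.

Applying \eqref{dBV} to both sides of \eqref{two1}, we find \eqref{two2} with its last term replaced by $2\e V+c\|\ba'\|\,Q\,\delta/(2\e)$. It remains to take the infimum over $\e$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:proof}

We use twice the elementary fact that
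\begin{equation}\label{transl}
\|v(\cdot+z)-v\|_1\le\|v^0(\cdot+z)-v^0\|_1\ \text{ for all }z\quad\Longrightarrow\quad|v|_{BV}\le|v^0|_{BV}.
\end{equation}
To see it, note that difference quotients give $|e\cdot Dv|(\R^N)\le|e\cdot Dv^0|(\R^N)$ for each unit vector $e$, and average over $e$.

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Uniqueness and contraction.} Let $u_1,u_2$ be pathwise entropy solutions with the same path. By uniform continuity, for all $T,\delta>0$ condition \eqref{band} holds for some $\tau>0$. Take $s=t$ in \eqref{two1} and let $\delta\to0$ with $\e$ fixed, so that $\lambda\to0$. This gives
\[
d_0(u_1(t),u_2(t))\le d_0(u_1^0,u_2^0).
\]
Letting $\e\to0$ and using \eqref{d0}, we obtain (ii), and with it uniqueness. Translates in $x$ of a solution are solutions, so \eqref{cont} and \eqref{transl} give the $BV$ bound in (i). The $L^p$ bounds are in \eqref{bounds}.

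\step{Stability.} By symmetry we may assume that $V=|u_2^0|_{BV}$. Let $T=t>0$. For any $\delta>\sup_{[0,t]}|\bW_1-\bW_2|$, condition \eqref{band} holds for small $\tau$. Thus (iii) follows from \eqref{two2} with $s=t$.

\step{Step paths.} For $v\in(L^1\cap L^\infty)(\R^N)$ and $w\in\R^N$, the transport-collapse operator is
\[
T_wv(x)=\int(\chi_v)^w(x,\xi)\,d\xi .
\]
It does not increase the $L^\infty$-norm, it commutes with translations, and it is an $L^1$-contraction by \eqref{chi1}. By \eqref{transl} it does not increase the total variation. Put
\[
\mu(x,\xi)=\int_{-\infty}^\xi\big(\chi_{T_wv}-(\chi_v)^w\big)(x,\zeta)\,d\zeta .
\]
The integrand equals ${\bf 1}_{\{\zeta<T_wv(x)\}}-g$, where $g=(\chi_v)^w+{\bf 1}_{\{\zeta<0\}}\in\{0,1\}$. It is therefore nonnegative for $\zeta<T_wv(x)$ and nonpositive for $\zeta>T_wv(x)$, and its integral in $\zeta$ is zero. Hence $\mu\ge0$. Also $\mu$ vanishes for $|\xi|>\|v\|_\infty$ and is integrable.

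Now fix $n$. Let $w_k=\bW(k/n)$, $v_0=u^0$ and $v_k=T_{w_k-w_{k-1}}v_{k-1}$, and let $\mu_k$ be the function $\mu$ produced at the $k$-th step. Since transport preserves integrals, for $\varphi\in C_c^1(\R^{N+1})$,
\[
\la\chi_{v_k},\varphi^{w_k}\ra-\la\chi_{v_{k-1}},\varphi^{w_{k-1}}\ra=\big\la\chi_{v_k}-(\chi_{v_{k-1}})^{w_k-w_{k-1}},\varphi^{w_k}\big\ra=-\la\mu_k,\partial_\xi\varphi^{w_k}\ra .
\]
Summing over $k$ shows that $u_n(t)=v_{\lfloor nt\rfloor}$ is a kinetic solution driven by $\bW_n(t)=w_{\lfloor nt\rfloor}$. Its measure $m_n$ is the sum over $k\ge1$ of the measures $\mu_k\,dx\,d\xi$ placed at the times $k/n$.

\step{Existence.} Fix $T$, let $\omega$ be the modulus of continuity of $\bW$ on $[0,T]$, and set
\[
\Delta_\tau(u^0)=\sup\big\{\|u_n(s)-u_l(t)\|_1:\ n,l\ge1/\tau,\ \ s,t\in[0,T],\ \ |s-t|\le\tau\big\}.
\]
For such $n$ and $l$, the paths $\bW_n$ and $\bW_l$ satisfy \eqref{band} with $\delta=\omega(2\tau)$. If $u^0\in BV$, then \eqref{two2} shows that $\Delta_\tau(u^0)\to0$ as $\tau\to0$. The same holds for every $u^0\in L^1\cap L^\infty$ by density, because each $T_w$ is a contraction and so
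\[
\Delta_\tau(u^0)\le\Delta_\tau(v^0)+2\|u^0-v^0\|_1 .
\]
Consequently $u_n(t)$ converges in $L^1$, locally uniformly in $t$, to some $u(t)$, and $\|u(s)-u(t)\|_1\le\Delta_\tau(u^0)$ for $s,t\in[0,T]$ with $|s-t|\le\tau$. Thus $u\in C([0,\infty);L^1(\R^N))$, $u(0)=u^0$ and $|u|\le\|u^0\|_\infty$.

By \eqref{bounds}, a subsequence of $(m_n)$ converges weak-$*$ to a finite measure $m\ge0$. Each triple $(u_n,\bW_n,m_n)$ satisfies \eqref{D}. The functions $\varphi^{\bW_n(r)}$ and $\partial_\xi\varphi^{\bW_n(r)}$ converge uniformly, for $r$ in the support of $\theta$, to continuous limits with compact support in $(x,\xi)$. So \eqref{D} passes to the limit, and $u$ is a pathwise entropy solution.

\step{The measure.} It remains to prove (iv), which has not been used so far. By \eqref{bounds}, $m$ has the stated mass and disintegrates as $m^\xi\,d\xi$, with $m^\xi$ of mass at most $\|u^0\|_1$ for a.e.\ $\xi$. Multiply \eqref{K}, with $s=0$, by $\theta'(t)$, where $\theta\in C_c^1([0,\infty))$, and integrate. For $\Phi=\theta(t)\varphi$, and then by density for all $\Phi\in C_c^1(\R^{N+1}\times[0,\infty))$, we get
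\[
\int\partial_\xi\big(\Phi(r)^{\bW(r)}\big)\,dm=\la\chi_{u^0},\Phi(0)\ra+\int_0^\infty\la\chi_{u(t)},\Phi_t(t)^{\bW(t)}\ra\,dt .
\]
Let $\tilde m^\xi$ be the image of $m^\xi$ under $(x,r)\mapsto(x-\ba(\xi)\bW(r),r)$. Write $G_\psi(\xi)=\int\psi\,d\tilde m^\xi$ and let $L_\psi$ be the right side of \eqref{lip}. Taking $\Phi=\psi(x,t)\eta(\xi)$, and using $|\chi|\le1$ and the last bound in \eqref{bounds}, we find
\[
\Big|\int\eta'\,G_\psi\,d\xi\Big|\le L_\psi\|\eta\|_{L^1(\R)} .
\]
Hence $G_\psi$ agrees a.e.\ with an $L_\psi$-Lipschitz function.

Apply this to a countable family of $\psi$ that is dense in $C_0(\R^N\times[0,\infty))$. In view of the mass bound, $\xi\mapsto\tilde m^\xi$ extends from a set of full measure to a weak-$*$ continuous map on $\R$, with the same mass bound. For this version every $G_\psi$ is continuous, and therefore $L_\psi$-Lipschitz. Undoing the change of variables, which depends continuously on $\xi$, gives the required $m^\xi$.
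\end{proof}

\section{Two examples concerning the statement}\label{sec:ex}

We close by comparing Theorem \ref{th:main} with the statement printed in \cite{LPS}. Nothing in this section is used above. In both examples $N=1$, $A(u)=u^2/2$ and the paths are piecewise linear, so the solutions are the classical entropy solutions. Recall that the datum ${\bf 1}_{[0,1]}$ with the path $W(t)=t$ produces a shock at once, so that $m\ne0$ and the $L^2$-norm decreases strictly.

\step{The constant in the stability estimate.} The estimate in \cite{LPS} bounds $\|u_1(t)-u_2(t)\|_1$ by
\[
\|u_1^0-u_2^0\|_1+C\Big[\|\ba\|\big(|u_1^0|_{BV}+|u_2^0|_{BV}\big)|(\bW_1-\bW_2)(t)|+\Big(\|\ba'\|\,Q\sup_{[0,t]}|\bW_1-\bW_2|\Big)^{1/2}\Big].
\]
This follows from \eqref{stab} with $C=\max(1,C_NV^{1/2})$, which is independent of the paths and of $t$. The constant produced by the proof in \cite{LPS} also depends on the total variation, and the factor $V^{1/2}$ appears in the error estimate of \cite{GPS}.

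Such a dependence cannot be avoided. Take $W_1=0$, $W_2(r)=\min(r,2-r)$ and $u_1^0=u_2^0={\bf 1}_{[0,1]}$. Then $W_1(2)=W_2(2)$ and $u_1(2)=u_1^0$, while $u_2(2)\ne u_1^0$ because the $L^2$-norm has decreased. Replace the datum by $n$ copies of it, far enough apart not to interact before time $2$. The distance $\|u_1(2)-u_2(2)\|_1$ is multiplied by $n$, but the bracket above only by $\sqrt n$.

\step{The derivative of the defect measure.} The last inequality of \cite[Proposition 2.2]{LPS}, which is included in the conclusions of \cite[Theorem 3.2]{LPS}, reads
\begin{equation}\label{false}
\frac d{d\xi}\int\psi\,dm^\xi\le\big(\|D_{x,t}\psi\|_{L^\infty}+\|\psi(\cdot,0)\|_\infty\big)\|u^0\|_1 .
\end{equation}
It fails even for smooth paths. Let $u$ be the solution with datum ${\bf 1}_{[0,1]}$ and path $W(t)=t$. For $\sigma>0$, the function $\sigma u$ is the solution with datum $\sigma{\bf 1}_{[0,1]}$ and path $t/\sigma$, and its measures are $\sigma m^{\xi/\sigma}$. For this solution the left side of \eqref{false}, evaluated at $\sigma\xi$, does not depend on $\sigma$, while the right side is proportional to $\sigma$. Letting $\sigma\to0$, for both $\psi$ and $-\psi$, would show that $m^\xi$ is independent of $\xi$. Since $m$ is finite, this would force $m=0$, a contradiction.

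Inequality \eqref{lip} is our replacement for \eqref{false}. It holds for every continuous path, and it gives the weak continuity of $m$ in $\xi$, which is the purpose that \eqref{false} serves in \cite{LPS}.

\end{document}
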